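\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\pD}{\partial\mathbb{D}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Prescribed Curvatures on the Disk: a Short Proof]{Prescribing Negative Gaussian Curvature and Boundary Geodesic Curvature on the Disk: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Prescribed curvature problem, conformal metric, a priori estimates, Leray--Schauder degree.}
\subjclass[2020]{35J25, 58J32, 35B45, 47H11}

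\begin{abstract}
L\'opez-Soriano, Reyes-S\'anchez and Ruiz recently found conditions under which a negative function on the disk and a function on its boundary are the Gaussian and geodesic curvatures of a conformal metric. We give a short and self-contained proof of their theorem. The main point is that, under their hypotheses, length and area are bounded for all solutions, whatever their Morse index. This follows from a minimum principle along the boundary curve. The set of solutions is then shown to be compact, and an explicit homotopy gives its Leray--Schauder degree, which is $-1$.
\end{abstract}

\maketitle

\section{Introduction}

Which functions are the Gaussian curvature of a metric in a given conformal class? For closed surfaces the question goes back to Berger \cite{Berger} and Kazdan--Warner \cite{KW}. On a surface with boundary one can prescribe the geodesic curvature as well, as was first done by Cherrier \cite{Cherrier}. The disk, like the sphere in the Nirenberg problem, is special because its conformal group is not compact.

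A metric $g=e^u|dx|^2$ on the unit disk $\D$ has Gaussian curvature $K$ and boundary geodesic curvature $h$ exactly when
\begin{equation}\label{P}
\begin{cases}
-\Delta u=2K(x)e^u & \text{in }\D,\\
\partial_\nu u+2=2h(x)e^{u/2} & \text{on }\pD .
\end{cases}
\end{equation}
Every solution satisfies the Gauss--Bonnet formula
\begin{equation}\label{GB}
\int_\D Ke^u+\int_{\pD}he^{u/2}=2\pi .
\end{equation}

For positive curvatures, \eqref{GB} bounds the area and the boundary length of $g$. Assuming such bounds, Jevnikar, L\'opez-Soriano, Medina and Ruiz \cite{JLMR} proved that solutions can only concentrate at a point of $\pD$ which is critical for
\[
\Phi=H+\sqrt{H^2+K},
\]
where $H$ is the harmonic extension of $h$. Ruiz \cite{Ruiz} used this to compute, up to sign, the Leray--Schauder degree of \eqref{P} for nonnegative curvatures. Other existence results in that regime are in \cite{CR,LLLZ,Struwe}.

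Here we are interested in the case
\begin{equation}\tag{H}\label{H}
K\in C^2(\oD),\qquad h\in C^2(\pD),\qquad K<0\ \text{ in }\oD .
\end{equation}
The two terms in \eqref{GB} may now cancel, and in general length and area can diverge. This phenomenon was analyzed by L\'opez-Soriano, Malchiodi and Ruiz \cite{LMR}. After treating symmetric curvatures in \cite{LRR25}, L\'opez-Soriano, Reyes-S\'anchez and Ruiz obtained the following result.

\begin{theorem}[{\cite[Theorem 1.1]{LRR26}}]\label{main}
Let $K$ and $h$ satisfy \eqref{H} and
\begin{itemize}
\item[$(a)$] $\min_{\pD}h>\max_{\pD}\sqrt{|K|}$.
\end{itemize}
Suppose in addition that one of the following holds:
\begin{itemize}
\item[$(b^-)$] $\partial_\nu\Phi<0$ at each point of $\pD$ where $\partial_\tau\Phi=0$;
\item[$(b^+)$] $\partial_\nu\Phi>0$ at each point of $\pD$ where $\partial_\tau\Phi=0$.
\end{itemize}
Then \eqref{P} has a solution.
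\end{theorem}

The proof in \cite{LRR26} perturbs the energy functional. It finds critical points by a mountain pass under $(b^-)$ and by a three-dimensional linking under $(b^+)$, using the monotonicity trick with control of the Morse index. The index bound is needed to exclude diverging length and area by means of \cite{LMR}. Finally, the sharp asymptotic analysis of \cite{JLMR} is extended to the perturbed equations.

The purpose of this paper is to prove Theorem \ref{main} without any of these ingredients, treating both signs at once. Beyond elementary facts, we use only the Cartan--Hadamard theorem, linear elliptic estimates, the Moser--Trudinger embedding and the basic properties of the degree. We also obtain more: the set of all solutions is compact, and its degree is $-1$.

\begin{remark}
In a separate statement, \cite[Theorem 2.1]{LRR26}, hypothesis $(a)$ is weakened in the case $(b^-)$, so that $h$ may even change sign. Our argument relies on the convexity of the boundary and does not cover that variant.
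\end{remark}

The proof has three parts. The first one is geometric, and contains the main new observation. Let $\rho$ be the $g$-distance from a point $q\in\D$, and let $\alpha$ be the angle between $\nabla\rho$ and the outer normal to $\pD$. By looking at a minimum point of $\cos\alpha/\rho$ we show that
\[
\cos\alpha\geq\rho/C\quad\text{on }\pD,
\]
with $C$ independent of $q$ and of the solution. This one inequality bounds the diameter, the length and the area, and it prevents the formation of necks. The differential equation for $\alpha$ that we use, and the idea of deriving lower bounds for $\cos\alpha$ from it, come from the work of Borisenko with Miquel, Gallego, Revent\'os and Drach \cite{BM,BGR,BD}. The closest of their estimates, \cite[Theorem 2]{BD}, degenerates as $q$ approaches the boundary and requires $\min h>\sqrt{|K|}$ in the whole domain, whereas $(a)$ gives this only on $\pD$. Classical arguments then show that solutions are bounded modulo M\"obius transformations.

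In the second part we show that these transformations can degenerate only at a critical point of $\Phi$. This conclusion, and the plan of deducing it from a Kazdan--Warner identity after recentering, are due to \cite{JLMR}. We pass to the limit in the identity by the mean value property, so that neither a rate of convergence nor the linearized problem is needed.

The third part is a degree argument, as in \cite{Ruiz}, but with no finite-dimensional reduction. Either of $(b^\pm)$ allows us to deform the curvatures to radial ones, and then only radial functions contribute to the degree. This last fact is a known principle for $\mathbb S^1$-equivariant maps \cite{IMV}. We prove the case we need in a few lines by adding the generator of the rotations to the equation, a device from equivariant degree theory (see \cite{IV}).

Section \ref{S2} states the compactness and degree theorems and gathers some tools. The a priori estimates are in Section \ref{S3}, and the concentration point is located in Section \ref{S4}. The proofs are completed in Section \ref{S5}. The Appendix deals with constant curvatures.

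\medskip
\noindent\textbf{Notation:} We identify $\R^2$ with $\mathbb C$. A dot denotes the Euclidean scalar product, and juxtaposition the complex product. On $\pD$ we set $\nu=x$ and $\tau=ix$. Integrals are Euclidean unless a measure is displayed. The constant $C>0$ need not be the same at each occurrence.

\section{Statement of the Main Results and Preliminaries}\label{S2}

Adding a constant $c$ to $u$ multiplies $K$ by $e^{-c}$, and $h$ and $\Phi$ by $e^{-c/2}$. Under $(a)$ we may therefore assume that $(K,h)$ belongs to the convex set
\[
\mathcal A=\big\{(K,h)\text{ satisfying \eqref{H}}:\ |K|<1<h\ \text{ on }\pD\big\}\subset C^2(\oD)\times C^2(\pD).
\]
For such pairs $H\in C^1(\oD)$ depends continuously on $h$, and on $\pD$ we have
\begin{equation}\label{V}
V(K,h):=\nabla K+2\Phi\nabla H=2\sqrt{h^2+K}\;\nabla\Phi .
\end{equation}

\begin{theorem}\label{compact}
Let $\mathcal C\subset\mathcal A$ be compact, and suppose that $V(K,h)$ has no zero on $\pD$ for any $(K,h)\in\mathcal C$. Then the solutions of \eqref{P} with $(K,h)\in\mathcal C$ form a bounded subset of $H^{3/2}(\D)$.
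\end{theorem}

Give $H^1(\D)$ the scalar product $\langle u,w\rangle=\int_\D\nabla u\cdot\nabla w+\int_{\pD}uw$. The gradient of the energy
\[
\mathcal I(u)=\int_\D\Big(\frac12|\nabla u|^2-2Ke^u\Big)+\int_{\pD}\big(2u-4he^{u/2}\big)
\]
is $\Id-T_{K,h}$, where
\begin{equation}\label{T}
\langle T_{K,h}(u),w\rangle=\int_\D2Ke^uw+\int_{\pD}\big(u-2+2he^{u/2}\big)w .
\end{equation}
By the Moser--Trudinger embedding, $u\mapsto e^u\in L^2(\D)$ and $u\mapsto e^{u/2}\in L^2(\pD)$ are continuous and compact on $H^1(\D)$. Hence so is $T_{K,h}$. Its fixed points are the weak solutions of \eqref{P}, and they belong to $C^2(\oD)$ by linear regularity theory. Theorem \ref{main} is thus a consequence of the next result.

\begin{theorem}\label{degree}
If $(K,h)\in\mathcal A$ satisfies $(b^-)$ or $(b^+)$, then the Leray--Schauder degree of $\Id-T_{K,h}$ on large balls of $H^1(\D)$ equals $-1$.
\end{theorem}

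\subsection{Geodesic polar coordinates}\label{polar}
Let $u$ solve \eqref{P}, with \eqref{H} and $h>0$. Extend $u$ to a compactly supported $C^2$ function on $\R^2$ and add $\lambda(|x|-1)_+^3$. Since $\Delta u>0$ on $\oD$, for large $\lambda$ the result is subharmonic and bounded below. So $g=e^u|dx|^2$ extends to a complete $C^2$ metric of nonpositive curvature on $\R^2$. Distances will refer to this metric.

Fix $q\in\D$. By the Cartan--Hadamard theorem, $\exp_q$ is a global $C^1$ diffeomorphism, the distance $\rho$ from $q$ is $C^2$ away from $q$, and
\[
g=d\rho^2+J^2d\theta^2 .
\]
Along each ray $J$ solves the Jacobi equation, which in $\oD$ reads $\partial_\rho^2J=|K|J$, with $J=0$ and $\partial_\rho J=1$ at $\rho=0$. The Hessian of $\rho$ is $m\,(g-d\rho^2)$, where $m=\partial_\rho J/J$. As $J$ is convex in $\rho$,
\begin{equation}\label{lower}
J\geq\rho,\qquad m\geq1/\rho .
\end{equation}
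Let $\mathbf n,\mathbf t$ be the $g$-unit vectors in the directions $\nu,\tau$, and define $\alpha$ on $\pD$ by
\[
\nabla_g\rho=\cos\alpha\,\mathbf n+\sin\alpha\,\mathbf t .
\]
For functions on $\pD$, a prime denotes the derivative along $\mathbf t$.

\begin{lemma}\label{ode}
The angle $\alpha$ can be chosen as a $C^1$ function on $\pD$ with $|\alpha|<\pi/2$, and
\begin{equation}\label{system}
\rho'=\sin\alpha,\qquad J\theta'=\cos\alpha,\qquad\alpha'=m\cos\alpha-h .
\end{equation}
In particular each geodesic ray from $q$ meets $\pD$ exactly once, so that $\oD$ is star-shaped with respect to $q$.
\end{lemma}

\begin{proof}
The fields $\nabla_g\rho$ and $\nu$ both have winding number one along $\pD$. Hence $\alpha$ can be chosen real valued and $C^1$, and equal to zero at a point where $\rho|_{\oD}$ is maximal. The first two equations are immediate. For the third, let $\mathbf e=\cos\alpha\,\mathbf t-\sin\alpha\,\mathbf n$. The covariant derivative of $\nabla_g\rho$ along $\mathbf t$ equals $m\cos\alpha\,\mathbf e$, by the formula for the Hessian. It also equals $(\alpha'+h)\mathbf e$, because $\nabla_{\mathbf t}\mathbf n=h\mathbf t$ and $\nabla_{\mathbf t}\mathbf t=-h\mathbf n$.

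Thus $\alpha'=-h<0$ wherever $\alpha=\pm\pi/2$. A periodic function cannot cross a level in one direction only, so $|\alpha|<\pi/2$. Therefore $\theta$ is strictly increasing along $\pD$, and its total increment is $2\pi$.
\end{proof}

\subsection{Analytic tools}
For $a\in\D$ we write
\[
f_a(x)=\frac{x+a}{1+\bar ax},\qquad u^a=u\circ f_a+2\log|f_a'| .
\]
The metric $e^{u^a}|dx|^2$ is the pull-back of $e^u|dx|^2$ by $f_a$. So if $u$ solves \eqref{P}, then $u^a$ solves it with curvatures $K\circ f_a$, $h\circ f_a$. We call $v$ \emph{balanced} if $\int_{\pD}x\,e^{v/2}=0$. The three lemmas below are known; we include proofs to keep the paper self-contained. The first is Hersch's normalization \cite{Hersch}.

\begin{lemma}\label{hersch}
For every $u\in C(\oD)$ there is $a\in\D$ such that $u^a$ is balanced.
\end{lemma}

\begin{proof}
We have $\int_{\pD}x\,e^{u^a/2}=\int_{\pD}\frac{x-a}{1-\bar ax}\,e^{u/2}$. By dominated convergence the right-hand side is continuous in $a\in\oD$, and it equals $-a\int_{\pD}e^{u/2}$ if $|a|=1$. By Brouwer's theorem it has a zero in $\D$.
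\end{proof}

Next comes the Kazdan--Warner identity of \cite[Section 2]{JLMR}.

\begin{lemma}\label{kw}
Let $u$ solve \eqref{P}, and let $F(x)=1-x^2$ or $F(x)=i(1+x)^2$. Then
\[
\int_\D e^u\,\nabla K\cdot F+2\int_{\pD}e^{u/2}\,\nabla H\cdot F=0 .
\]
\end{lemma}

\begin{proof}
On $\pD$ we have $F=\xi\tau$, with $\xi=-2x_2$ or $\xi=2(1+x_1)$. Moreover $\dv F$ is the linear function $-4x_1$ or $-4x_2$, which equals $2\partial_\tau\xi$ on $\pD$. Test \eqref{P} with $\psi=F\cdot\nabla u+\dv F$:
\[
\int_\D\nabla u\cdot\nabla\psi+2\int_{\pD}\psi=2\int_\D K\dv(e^uF)+4\int_{\pD}h\,\partial_\tau(\xi e^{u/2}).
\]
As $F$ is holomorphic, $\nabla u\cdot\nabla(F\cdot\nabla u)=\frac12\dv(|\nabla u|^2F)$, which integrates to zero. The left-hand side is therefore $\int_{\pD}(2u\,\partial_\tau\xi+2\xi\,\partial_\tau u)=0$. Now integrate by parts on the right.
\end{proof}

The last lemma (see \cite[Section 2]{JLMR}) is proved in the Appendix.

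\begin{lemma}\label{const}
Let $v$ be a balanced solution of \eqref{P} with constant curvatures $(K_0,h_0)\in\mathcal A$, and let $\phi=h_0+\sqrt{h_0^2+K_0}$. Then
\begin{equation}\label{bubble}
e^{v/2}=\frac{2\phi}{\phi^2+K_0|x|^2}\qquad\text{and}\qquad\int_{\pD}e^{v/2}=\phi\int_\D e^v .
\end{equation}
\end{lemma}

\section{A priori estimates modulo M\"obius transformations}\label{S3}

In this section $\mathcal C\subset\mathcal A$ is a compact set, $u$ is any solution of \eqref{P} with $(K,h)\in\mathcal C$, and $g=e^u|dx|^2$. Constants depend only on $\mathcal C$, and nothing is assumed on $\Phi$. We prove two estimates.

\begin{proposition}\label{geometry}
The length and the area of $g$ satisfy
\begin{equation}\label{mass}
C^{-1}\leq\int_{\pD}e^{u/2}\leq C,\qquad\int_\D e^u\leq C .
\end{equation}
Moreover, if two points of $\pD$ are joined in $\oD$ by a curve of $g$-length $\ell$, then one of the two arcs of $\pD$ between them has $g$-length at most $C\ell$.
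\end{proposition}

\begin{proposition}\label{bound}
If $u^a$ is balanced, then $\|u^a\|_{H^{3/2}(\D)}\leq C$.
\end{proposition}

By compactness we can fix $\Lambda>1$ such that, for all $(K,h)\in\mathcal C$,
\begin{equation}\label{Lambda}
\Lambda^{-2}\leq|K|\leq\Lambda^2,\qquad1+\Lambda^{-1}\leq h\leq\Lambda,\qquad|K(x)|\leq1\ \text{ if }|x|\geq1-\Lambda^{-1}.
\end{equation}

\subsection{A minimum principle on the boundary}
The next lemma is the key step of the paper. The notation is that of Subsection \ref{polar}.

\begin{lemma}\label{key}
Let $q\in\D$ and $N>1$ be such that $\rho^2(|K|-1)\leq N(N-1)$ in $\oD$. Then
\begin{equation}\label{angle}
\cos\alpha\geq\frac{\rho}{\Lambda(N+1)}\qquad\text{on }\pD .
\end{equation}
\end{lemma}

\begin{proof}
Let $M=1+N/\rho$. Along the geodesic segments from $q$ to $\pD$, which lie in $\oD$,
\[
\partial_\rho m+m^2=|K|<1+\frac{2N}{\rho}+\frac{N(N-1)}{\rho^2}=\partial_\rho M+M^2 .
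\]
Near $q$ we have $m<M$, since $\rho m\to1$, and the inequality above excludes a first point where $m=M$. So $m<1+N/\rho$ on $\pD$.

By \eqref{system},
\[
\Big(\frac{\cos\alpha}{\rho}\Big)'=\frac{\sin\alpha}{\rho}\,E,\qquad\text{where }E=h-\Big(m+\frac1\rho\Big)\cos\alpha .
\]
We claim that $E\leq0$ at a minimum point of $\cos\alpha/\rho$ on $\pD$. Otherwise $\alpha=0$ and $\alpha'=-E-1/\rho<0$ at that point. Then $(\cos\alpha/\rho)'$ changes sign from positive to negative, which is impossible at a minimum. Hence, at the minimum point,
\[
1+\frac1\Lambda\leq h\leq\Big(1+\frac{N+1}{\rho}\Big)\cos\alpha\leq1+(N+1)\frac{\cos\alpha}{\rho}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{geometry}]
\textbf{Step 1: The diameter.} We recall the argument of Ahlfors \cite{Ahlfors}. The function $U=2\log\frac{2\Lambda}{1-|x|^2}$ solves $\Delta U=2\Lambda^{-2}e^U$. The difference $u-U$ has an interior maximum, at which $0\geq\Delta(u-U)\geq2\Lambda^{-2}(e^u-e^U)$. So $u\leq U$, and in particular $e^{u/2}\leq2\Lambda^2$ for $|x|\leq1-\Lambda^{-1}$.

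Take $q=0$. By \eqref{Lambda}, it follows that $\rho\leq2\Lambda^2$ wherever $|K|>1$. Lemma \ref{key} thus applies with some $N=N(\Lambda)$. Since $\cos\alpha\leq1$, it gives $\rho\leq C$ on $\pD$, and hence on $\oD$. So the diameter of $\oD$ is at most $C$.

For a lower bound, note that $\alpha=0$ and $\alpha'=\rho''\leq0$ at a maximum point of $\rho$ on $\pD$. There $1/\rho\leq m\leq h\leq\Lambda$ by \eqref{lower} and \eqref{system}. So the diameter is at least $1/\Lambda$.

\medskip
\textbf{Step 2: Length and area.} Now let $q\in\D$ be arbitrary. By Step 1, $\rho\leq C$ in $\oD$, so Lemma \ref{key} applies with an $N$ independent of $q$ and $u$. Also $J\leq\Lambda^{-1}\sinh(\Lambda\rho)\leq C\rho$ in $\oD$. From \eqref{system} and \eqref{angle} we get
\begin{equation}\label{visual}
\theta'=\frac{\cos\alpha}{J}\geq\frac1C\qquad\text{on }\pD,\ \text{ for every }q\in\D .
\end{equation}
The total increment of $\theta$ is $2\pi$, so the length of $\pD$ is bounded above. The other two bounds in \eqref{mass} follow from \eqref{GB} and \eqref{Lambda}.

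\medskip
\textbf{Step 3: Arcs and chords.} Let $\sigma$ be a curve of length $\ell$ joining two points of $\pD$. By \eqref{mass} we may assume $\ell\leq1/(6\Lambda)$. Since the diameter is at least $1/\Lambda$, we can choose $q\in\D$ at distance at least $1/(3\Lambda)$ from one endpoint of $\sigma$. Then $J\geq\rho\geq1/(6\Lambda)$ on $\sigma$, so $\theta$ varies by at most $6\Lambda\ell$ along $\sigma$. Consequently $\theta$ increases by at most $6\Lambda\ell$ along one of the two boundary arcs. By \eqref{visual}, this arc has length at most $C\ell$.
\end{proof}

\subsection{Bounds for the conformal factor}
We now combine Proposition \ref{geometry} with the length--area argument of Courant and Lebesgue, and with Jensen's inequality as used by Brezis and Merle \cite{BrM}.

\begin{proof}[Proof of Proposition \ref{bound}]
Let $v=u^a$. The metric $e^v|dx|^2$ is isometric to $g$, so it satisfies the conclusions of Proposition \ref{geometry}. Let $\mu=e^{v/2}|dx|$ be its length measure on $\pD$. Fix $p\in\pD$, and for $0<r\leq1$ set
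\[
\Gamma_r=\{x\in\pD:|x-p|<r\},\qquad\sigma_r=\{x\in\oD:|x-p|=r\}.
\]

\textbf{Step 1: The length does not concentrate.} We have $x\cdot p\geq1/2$ on $\Gamma_r$ and $\int x\cdot p\,d\mu=0$. Hence $\mu(\Gamma_r)\leq2\mu(\pD\setminus\Gamma_r)$. So, whichever of the two arcs is the shorter, Proposition \ref{geometry} gives
\[
\mu(\Gamma_r)^2\leq C\Big(\int_{\sigma_r}e^{v/2}\Big)^2\leq Cr\int_{\sigma_r}e^v .
\]
Dividing by $r$ and integrating over $(\delta,1)$, we obtain
\[
\mu(\Gamma_\delta)^2\log\frac1\delta\leq C\int_\D e^v\leq C .
\]
We can therefore fix $\delta>0$, depending only on $\mathcal C$, such that $\mu(\Gamma_\delta)\leq\pi/(8\Lambda)$.

\medskip
\textbf{Step 2: Integrability.} Let $x\in\pD$. The function $y\mapsto\frac1\pi\log\frac2{|x-y|}$ is nonnegative and harmonic in $\D$, and its normal derivative is the Dirac mass at $x$ minus $\frac1{2\pi}$. If $\bar v$ is the mean of $v$ on $\pD$, Green's formula gives
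\[
v(x)-\bar v=\frac1\pi\int_{\pD}\log\frac2{|x-y|}\,\partial_\nu v(y)-\frac1\pi\int_\D\log\frac2{|x-y|}\,\Delta v(y)
\leq\frac{2\Lambda}\pi\int_{\pD}\log\frac2{|x-y|}\,d\mu(y),
\]
because $\Delta v\geq0$ and $\partial_\nu v\leq2\Lambda e^{v/2}$. Also $\bar v\leq C$, by \eqref{mass} and Jensen's inequality. For $x\in\Gamma_{\delta/2}$ the contribution of $y\notin\Gamma_\delta$ is bounded. Thus, by the choice of $\delta$ and Jensen's inequality again,
\[
e^{2v(x)}\leq C\exp\Big(\frac1{2\mu(\Gamma_\delta)}\int_{\Gamma_\delta}\log\frac2{|x-y|}\,d\mu(y)\Big)\leq\frac C{\mu(\Gamma_\delta)}\int_{\Gamma_\delta}\frac{d\mu(y)}{|x-y|^{1/2}} .
\]
Integrate over $x\in\Gamma_{\delta/2}$ and cover $\pD$ by finitely many such arcs. This gives $\int_{\pD}e^{2v}\leq C$. Since $e^{2v}$ is subharmonic, $\int_\D e^{2v}\leq C$ as well.

\medskip
\textbf{Step 3: Conclusion.} By Step 2 and the linear estimate for the Neumann problem,
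\[
\|v-\bar v\|_{H^{3/2}(\D)}\leq C\big(\|\Delta v\|_{L^2(\D)}+\|\partial_\nu v\|_{L^2(\pD)}\big)\leq C .
\]
As $H^{3/2}(\D)\subset C^{0,1/2}(\oD)$, the function $v-\bar v$ is uniformly bounded. The two-sided bound on the length in \eqref{mass} then gives $|\bar v|\leq C$.
\end{proof}

\section{Blow-up analysis}\label{S4}

By Proposition \ref{bound}, compactness can fail only if the point $a$ of Lemma \ref{hersch} approaches $\pD$. We now determine where this can happen.

\begin{proposition}\label{location}
Let $(K_n,h_n)\to(K,h)$ in $\mathcal A$, and let $u_n$ solve \eqref{P} with curvatures $K_n,h_n$. Suppose that $v_n=u_n^{a_n}$ is balanced and that $a_n\to p\in\pD$. Then $V(K,h)$ vanishes at $p$.
\end{proposition}

\begin{proof}
After a convergent sequence of rotations we may assume that $a_n\in(0,1)$ and $p=1$. Then $f_n:=f_{a_n}\to p$ pointwise in $\oD\setminus\{-1\}$. By Proposition \ref{bound}, along a subsequence $v_n\to v$ in $H^1(\D)$ and in $C^{0,1/4}(\oD)$. By dominated convergence, $v$ is a balanced solution of \eqref{P} with the constant curvatures $K(p)$, $h(p)$. By Lemma \ref{const}, $v$ is radial, and its length $L=\int_{\pD}e^{v/2}$ and area $A=\int_\D e^v$ satisfy $L=\Phi(p)A$.

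Apply Lemma \ref{kw} to $v_n$, noting that the harmonic extension of $h_n\circ f_n$ is $H_n\circ f_n$. Since $f_n'=(1-a_n^2)/(1+a_nx)^2$, after division by $1-a_n^2$ we find
\begin{equation}\label{kwn}
\int_\D e^{v_n}\,(\nabla K_n)(f_n)\cdot G_n+2\int_{\pD}e^{v_n/2}\,(\nabla H_n)(f_n)\cdot G_n=0,\qquad G_n=\frac{F}{(1+a_nx)^2}.
\end{equation}
Both choices of $F$ vanish at $-1$, and $|1+x|\leq|1+a_nx|+(1-a_n)\leq2|1+a_nx|$ in $\oD$. Therefore
\begin{equation}\label{dom}
|G_n(x)|\leq\frac C{|1+x|}\qquad\text{in }\oD .
\end{equation}
By dominated convergence, the first integral in \eqref{kwn} tends to
\[
\nabla K(p)\cdot\int_\D e^v\frac{F}{(1+x)^2}=A\,\nabla K(p)\cdot F(0).
\]
Here we used that $v$ is radial and the mean value property of $F/(1+x)^2$.

On $\pD$ the functions $e^{v_n/2}$ converge in $C^{0,1/4}$ to the constant $L/(2\pi)$. Hence
\[
\big|e^{v_n(x)/2}-e^{v_n(-1)/2}\big|\leq o(1)\,|1+x|^{1/4}\qquad\text{uniformly on }\pD .
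\]
By \eqref{dom}, replacing $e^{v_n/2}$ with the constant $e^{v_n(-1)/2}$ changes the second integral in \eqref{kwn} by $o(1)$. The remaining factor
\[
(\nabla H_n)(f_n)\cdot G_n=\operatorname{Re}\big[(\partial_{x_1}H_n-i\,\partial_{x_2}H_n)(f_n)\,G_n\big]
\]
is harmonic in $\D$ and continuous in $\oD$. Its integral over $\pD$ is thus $2\pi\,\nabla H_n(a_n)\cdot F(0)$. Since $H_n\to H$ in $C^1(\oD)$, the second integral in \eqref{kwn} tends to $L\,\nabla H(p)\cdot F(0)$.

Recalling that $L=\Phi(p)A$, we arrive at
\[
\big(\nabla K(p)+2\Phi(p)\nabla H(p)\big)\cdot F(0)=0 .
\]
The two choices of $F$ give $F(0)=1$ and $F(0)=i$, and the result follows.
\end{proof}

\section{Proof of the Main Theorems}\label{S5}

\begin{proof}[Proof of Theorem \ref{compact}]
For each solution $u$ choose $a$ as in Lemma \ref{hersch}. The functions $u^a$ are bounded in $H^{3/2}(\D)$ by Proposition \ref{bound}. The points $a$ stay in a compact subset of $\D$ by Proposition \ref{location}. Hence the functions $u=(u^a)^{-a}$ are bounded in $H^{3/2}(\D)$.
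\end{proof}

\begin{proof}[Proof of Theorems \ref{degree} and \ref{main}]
We deform $T_{K,h}$, through compact homotopies whose fixed points stay bounded, to a map with values in the constant functions.

\medskip
\textbf{Step 1: Reduction to radial curvatures.} For $s\in\R$ let $w_s(x)=e^{s(1-|x|^2)}$. Multiplying $K$ by $w_s$ does not change $K$ on $\pD$. So this operation preserves $\mathcal A$, and for every pair in $\mathcal A$ we have, by \eqref{V},
\begin{equation}\label{push}
V(w_sK,h)=V(K,h)+2s|K|\,\nu .
\end{equation}
Let $(K_t,h_t)$, $t\in[0,1]$, be the segment in $\mathcal A$ from $(K,h)$ to the constant pair $(-\frac12,2)$. Choose $S$, positive under $(b^+)$ and negative under $(b^-)$, so that
\[
2|S|\,|K_t|>|V(K_t,h_t)|\qquad\text{on }\pD,\ \text{ for all }t\in[0,1].
\]
First follow the path $(w_sK,h)$, with $s$ going from $0$ to $S$. By \eqref{push} the tangential part of $V$ does not change. Where it vanishes, the normal part has the sign of $S$ at $s=0$ by hypothesis, and it keeps this sign. Then follow the path $(w_SK_t,h_t)$, on which $V\cdot\nu\neq0$ by the choice of $S$.

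So $V$ has no zero along either path. By Theorem \ref{compact} we may replace $T_{K,h}$ by $T_{K_*,2}$, where $K_*=-\frac12w_S$ is radial, and the fixed points of $T_{K_*,2}$ form a bounded set.

\medskip
\textbf{Step 2: Reduction to radial functions.} Write $x=re^{i\omega}$. The expansion $u=\sum_{j\in\mathbb Z}u_j(r)e^{ij\omega}$ is orthogonal in $H^1(\D)$. Define
\[
P_tu=(\Id+t\partial_\omega)^{-1}u=\sum_{j\in\mathbb Z}\frac{u_j(r)}{1+ijt}\,e^{ij\omega}\quad(0\leq t<\infty),\qquad P_\infty u=u_0(r).
\]
These operators have norm one and are strongly continuous in $t\in[0,\infty]$. So $P_tT_{K_*,2}$ is a compact homotopy, which starts at $T_{K_*,2}$. We claim that all its fixed points are fixed points of $T_{K_*,2}$.

Let $u=P_tT_{K_*,2}(u)$ with $0<t<\infty$. Then $\partial_\omega u\in H^1(\D)$ and
\[
t\,\partial_\omega u=T_{K_*,2}(u)-u=-\nabla\mathcal I(u),
\]
where $\mathcal I$ is the energy for the pair $(K_*,2)$. This energy is invariant under rotations, so $\langle\nabla\mathcal I(u),\partial_\omega u\rangle=0$. Hence $\partial_\omega u=0$ and $u=T_{K_*,2}(u)$. If $t=\infty$, then $u$ is radial, hence so is $T_{K_*,2}(u)$, and again $u=T_{K_*,2}(u)$. This proves the claim, and we may replace $T_{K_*,2}$ by $P_\infty T_{K_*,2}$.

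\medskip
\textbf{Step 3: Reduction to constants.} For any radial $K_0$, the fixed points of $P_\infty T_{K_0,2}$ are the radial solutions of \eqref{P} with curvatures $(K_0,2)$, and radial functions are balanced. Move $K_0$ linearly from $K_*$ to $-\frac12$. The fixed points stay bounded by Proposition \ref{bound} with $a=0$. Then move $K_0$ through constants from $-\frac12$ to $0$. The only fixed point is now given by \eqref{bubble} with $\phi=2+\sqrt{4+K_0}$, so it stays bounded. (For $K_0=0$ this formula is immediate, since a radial harmonic function is constant.)

By \eqref{T}, $T_{0,2}(u)$ is always harmonic, so $P_\infty T_{0,2}$ takes values in the constant functions. By the reduction property, the degree of $\Id-P_\infty T_{0,2}$ equals the Brouwer degree, on a large interval, of
\[
c\longmapsto c-T_{0,2}(c)=2-4e^{c/2},\qquad c\in\R .
\]
This degree is $-1$, which proves Theorem \ref{degree}. In particular $T_{K,h}$ has a fixed point, and Theorem \ref{main} follows.
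\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{const}]
Let $\kappa=\sqrt{|K_0|}$, and take polar coordinates for $e^v|dx|^2$. By Lemma \ref{ode}, $\oD$ is star-shaped, so $J=\kappa^{-1}\sinh(\kappa\rho)$ in $\oD$. Thus $(\oD,e^v|dx|^2)$ is isometric to a region of the hyperbolic plane of curvature $K_0$. This region is bounded by a closed curve of constant geodesic curvature, so it is a geodesic disk.

In the model $4|dz|^2/(1+K_0|z|^2)^2$, $|z|<1/\kappa$, we may take this disk to be $\{|z|\leq1/\beta\}$ for some $\beta>\kappa$. An orientation preserving isometry is conformal, so it has the form $z=f(x)/\beta$, with $f$ a M\"obius automorphism of $\D$. Hence
\[
e^{v/2}=\frac{2\beta\,|f'|}{\beta^2+K_0|f|^2}.
\]
On $\pD$ this is a constant multiple of $|f'|$, and $\int_{\pD}x|f'|=\int_{\pD}f^{-1}=2\pi f^{-1}(0)$. Since $v$ is balanced, $f$ is a rotation.

The boundary condition now reads $\beta^2-2h_0\beta-K_0=0$. The two roots have product $\kappa^2$ and $\beta>\kappa$, so $\beta$ is the larger root, which is $\phi$. Finally, direct integration gives
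\[
\int_{\pD}e^{v/2}=\frac{4\pi\phi}{\phi^2+K_0},\qquad\int_\D e^v=\frac{4\pi}{\phi^2+K_0}.\qedhere
\]
\end{proof}

\end{document}
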